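\documentclass[notitlepage,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{{\rm div}\,}
\def\d{\partial}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\da{\delta\!a}
\def\du{\delta\!u}
\def\dPi{\delta\Pi}

\begin{document}
\title[Density-dependent incompressible Euler equations]
{Sharp integrability thresholds for the density-dependent Euler equations in endpoint Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the density-dependent incompressible Euler equations on $\R^N$ in the Besov spaces $B^s_{\infty,r}$ of Lipschitz functions, for arbitrary densities bounded away from zero. We replace the finite energy hypothesis in the well-posedness theorem of Danchin and Fanelli by a Morrey condition, and we find the exact range of admissible Lebesgue exponents. For initial velocities in $L^p$, local existence always holds if and only if $p\leq 2N$. The $L^p$ integrability always persists if and only if $N/(N-1)\leq p\leq N+2$, and it ensures uniqueness if and only if $p\leq N$. This answers a question of Danchin for the unforced system.

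In dimension two, we also compute the critical exponent for existence as a function of the density contrast.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the Cauchy problem for the \emph{density-dependent incompressible Euler equations}
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\d_t\rho+u\cdot\nabla \rho=0,\\[1ex]
\rho(\d_tu+u\cdot\nabla u)+\nabla\Pi=\rho f,\\[1ex]
\div u=0,
\end{array}\right.
\end{equation}
in $\R^N$, $N\geq2$. The unknowns are the density $\rho>0$, the velocity $u$ and the pressure $\Pi$, while the force $f$ is given. We work in the Besov spaces $B^s_{\infty,r}$ made of Lipschitz functions, that is, we assume
$$
s>1\ \hbox{ and }\ 1\leq r\leq\infty,\qquad\hbox{or}\qquad s=r=1.\leqno(C)
$$
Only a local theory is possible: according to the recent preprint \cite{DLSY}, smooth solutions may blow up even if $N=2$.

If the density is constant, no decay of the initial velocity is needed for local existence (see \cite{PP,BCD}), and uniqueness holds under a growth condition on the pressure (see \cite{Ke,Co}). If it is not, the pressure is given by
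\begin{equation}\label{eq:Pi}
-\div(a\nabla\Pi)=\div(u\cdot\nabla u-f),\qquad a:=1/\rho,
\end{equation}
and its low frequencies are hard to control. R.~Danchin \cite[Theorem 4]{D} proved well-posedness for $u_0\in B^s_{\infty,r}\cap L^p$, $1<p<\infty$, when $\rho_0$ is close to a constant. He expressed the expectation that this smallness condition is only technical. R.~Danchin and F.~Fanelli \cite{DF} removed it for $u_0\in L^2$, which is their main theorem, and for $u_0\in W^{1,4}$. To our knowledge, all the results for large density variations still rest on the property $\nabla\Pi\in L^2$; see the review in \cite{F}. The extension to Besov--Herz spaces in \cite{FM} again requires smallness.

Here we do without the property $\nabla\Pi\in L^2$. Seen from far away, the coefficient $a$ is no better than a measurable function. The right tool for the low frequencies is therefore the De Giorgi--Nash theorem, used \emph{at large scales}. We shall see that the resulting conditions are optimal.

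\medbreak
We use the following notation.
\begin{itemize}
\item We write $B^s$ for $B^s_{\infty,r}$. The ball of center $x$ and radius $R$ is $B(x,R)$, and $B(R):=B(0,R)$. The infimum and supremum of a function $a$ are $a_*$ and $a^*$.
\item In any dimension, $\chi$ is a smooth radial function with values in $[0,1]$, equal to $1$ on $B(1)$ and supported in $B(2)$. We set $\chi_n:=\chi(\cdot/n)$.
\item $\cP$ is the Leray projector, and $p'$ is the conjugate exponent of $p$.
\item For $1\leq q<\infty$ and $0\leq\lambda<N$, the Morrey space $\cM^{q,\lambda}$ is defined by
$$
\|z\|_{\cM^{q,\lambda}}^q:=\sup_{x\in\R^N,\ R\geq1}R^{-\lambda}\int_{B(x,R)}|z|^q<\infty.
$$
\item For $K\geq1$, $\alpha_N(K)$ is the supremum of those $\gamma\in\,]0,1[$ for which there is a constant $C$ such that
\begin{equation}\label{eq:DG}
\int_{B(\tau)}|\nabla h|^2\leq C\tau^{N-2+2\gamma}\int_{B(1)}|\nabla h|^2,\qquad 0<\tau\leq1,
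\end{equation}
whenever $h\in H^1(B(1))$ solves $\div(a\nabla h)=0$ with $a$ scalar, measurable and $1\leq a\leq K$.
\item Measurability in time is understood in the weak sense, and so is continuity in time with values in $B^s$ if $r=\infty$.
\end{itemize}

By the inequalities of Caccioppoli and Morrey, $\alpha_N(K)$ is the best H\"older exponent for these equations. The De Giorgi--Nash theorem states that $\alpha_N(K)>0$. L.~Piccinini and S.~Spagnolo \cite{PS} proved that
\begin{equation}\label{eq:PS}
\alpha_2(K)=\frac4\pi\arctan\frac1{\sqrt K}\cdotp
\end{equation}

Our well-posedness result reads as follows.

\begin{thm}\label{th:wp}
Assume $(C)$. Let $\rho_0\in B^s$ be positive with $\rho_0^*\leq K(\rho_0)_*$. Fix $0<\beta<\alpha_N(K)$ and set $\lambda:=N-2+2\beta$. Let $u_0\in B^s\cap\cM^{4,\lambda}$ be divergence free and let $f\in L^1([-T_0,T_0];B^s\cap\cM^{2,\lambda})$.

Then there is $T\in\,]0,T_0]$ such that \eqref{eq:E} has a unique solution $(\rho,u,\nabla\Pi)$ with initial datum $(\rho_0,u_0)$ and
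\begin{itemize}
\item $\rho\in\cC([-T,T];B^s)$, bounded away from $0$,
\item $u\in\cC([-T,T];B^s)\cap L^\infty([-T,T];\cM^{4,\lambda})$,
\item $\nabla\Pi\in L^1([-T,T];B^s)$, and $\Pi(t,x)=O(|x|^\beta)$ as $|x|\to\infty$ for almost every $t$.
\end{itemize}
If moreover $f\equiv0$ and $u_0\in L^p$ with $\frac N{N-1+\beta}<p\leq2+\frac N{1-\beta}$, then $u(t)$ is bounded in $L^p$ on $[-T,T]$, for a possibly smaller $T$.
\end{thm}

By H\"older's inequality, $L^p\cap L^\infty\subset\cM^{4,\lambda}$ for $p\leq 2N/(1-\beta)$. So the theorem covers the data of Theorems 1 and 3 of \cite{DF}. It applies to every $u_0\in B^s\cap L^{2N}$, whatever the density, with no integrability of $\nabla u_0$.

To discuss optimality, we take $f\equiv0$ and use a notion of solution in which \emph{nothing is required of the pressure}.

\begin{defi}
A \emph{Lipschitz solution} on $[0,T]$ is a pair $(\rho,u)$, equal to $(\rho_0,u_0)$ at $t=0$, with the following properties. The density is Lipschitz in $(t,x)$, bounded and bounded away from $0$, and $\d_t\rho+u\cdot\nabla\rho=0$. The velocity is measurable and divergence free, with $\sup_t\|u(t)\|_{W^{1,\infty}}<\infty$. For all $t\in[0,T]$ and all divergence free $W\in\cC_c^\infty(\R^N)$,
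\begin{equation}\label{eq:weak}
\int(\rho u)(t)\cdot W-\int\rho_0u_0\cdot W=\int_0^t\!\!\int\rho\,u\otimes u:\nabla W.
\end{equation}
A \emph{$p$-datum} is a pair $(\rho_0,u_0)$ with $\rho_0\in B^s$, $\inf\rho_0>0$, $u_0\in B^s\cap L^p$ and $\div u_0=0$. It is \emph{smooth} if all the derivatives of $\rho_0$ and $u_0$ are bounded and those of $u_0$ are in $L^p$.
\end{defi}

\begin{thm}\label{th:sharp}
Assume $(C)$ and let $1<p\leq\infty$.
\begin{itemize}
\item[(a)] Every $p$-datum has a Lipschitz solution on some time interval if and only if $p\leq2N$.
\item[(b)] Every $p$-datum has, on some time interval, a Lipschitz solution with $u(t)$ bounded in $L^p$ if and only if $\frac N{N-1}\leq p\leq N+2$.
\item[(c)] Any two Lipschitz solutions with the same $p$-datum and with $u(t)$ bounded in $L^p$ coincide for small times if and only if $p\leq N$.
\end{itemize}
In (a) and (b), existence is provided by Theorem \ref{th:wp}. All the counterexamples have smooth data.
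\end{thm}

Thus, for the unforced system, the smallness condition of \cite[Theorem 4]{D} can be dropped exactly when $N/(N-1)\leq p\leq N+2$. Our last statement shows how the obstruction depends on the size of the density variations.

\begin{thm}\label{th:contrast}
{\rm(a)} Let $N=2$, $K>1$ and
$$
p_K:=\pi\Big/\arctan\frac{\sqrt K-1}{\sqrt K+1}=\frac4{1-\alpha_2(K)}\cdotp
$$
If $p<p_K$, Theorem \ref{th:wp} applies to every $p$-datum with $1\leq\rho_0\leq K$. If $p>p_K$, some smooth $p$-datum with $1\leq\rho_0\leq K$ has no Lipschitz solution on any time interval.

{\rm(b)} For any $N\geq2$, $k\in\mathbb N$ and $\eta>0$, there are $p<\infty$ and a smooth $p$-datum with $\|\rho_0-1\|_{W^{k,\infty}}\leq\eta$ which has no Lipschitz solution on any time interval.
\end{thm}

\begin{rem}
By (b), the decay assumption cannot be dropped even for nearly constant densities, and the smallness constant in \cite[Theorem 4]{D} has to depend on $p$. For a \emph{prescribed} contrast $K$, we do not decide the case $p=p_K$, nor whether the bound $2N/(1-\alpha_N(K))$ is optimal if $N\geq3$.
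\end{rem}

Let us describe the mechanism of non-existence. As in the examples of Meyers \cite{Me} and of \cite{PS}, a density which is homogeneous of degree $0$ in a ball of radius $R$ may amplify an outer pressure gradient by a factor $R^{1-\gamma}$, with $\gamma$ small. A cellular flow of amplitude $\eps$, correlated with unit scale oscillations of the density, produces a mean force of size $\eps^2$. If this flow fills a region of diameter $R$, its $L^p$ norm is $\eps R^{N/p}$, which may be small while $\eps^2R^{1-\gamma}$ is large. We then place infinitely many such blocks far apart. This way of passing from norm inflation to non-existence is in the spirit of \cite{BL}.

\medbreak
Section \ref{s:tools} contains the elliptic estimates, and Theorem \ref{th:wp} is proved in Section \ref{s:wp}. The exponents $N$ and $N/(N-1)$ are treated in Section \ref{s:harm}, and the non-existence results in Section \ref{s:non}.

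\section{Tools}\label{s:tools}

We fix $K,\beta,\lambda$ as in Theorem \ref{th:wp} and write $\cM^q:=\cM^{q,\lambda}$ and $q_\beta:=N/(1-\beta)$. Note that $L^q\subset\cM^2$ for $2\leq q\leq q_\beta$, that $\cM^2\cap L^\infty\subset\cM^4$, and that $\|z_1z_2\|_{\cM^2}\leq\|z_1\|_{\cM^4}\|z_2\|_{\cM^4}$.

The operators $\cP$, $\d_j(1-\Delta)^{-1}$ and $\d_j\d_k(1-\Delta)^{-1}$ are bounded on $\cM^q$ for $1<q<\infty$. Indeed, to estimate the image of $z$ on $B(x,R)$, we use $L^q$ boundedness for the part of $z$ in $B(x,2R)$. As the kernels are $O(|x|^{-N})$, the rest contributes at most $C\sum_{j\geq1}(2^jR)^{(\lambda-N)/q}\|z\|_{\cM^q}$ pointwise.

Applying Poincar\'e's inequality on dyadic balls, we also see that the mean values of a function $\pi$ satisfy
\begin{equation}\label{eq:growth}
|\pi_{B(x,1)}-\pi_{B(1)}|\leq C\|\nabla\pi\|_{\cM^2}(1+|x|)^\beta.
\end{equation}

If $\div u=0$ and $\d_tz+u\cdot\nabla z=k$, then
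\begin{equation}\label{eq:transport}
\|z(t)\|_X\leq C\Bigl(\|z(0)\|_X+\int_0^t\|k\|_X\,d\tau\Bigr)\qquad\hbox{for }X=B^s,\ L^p\hbox{ or }\cM^q.
\end{equation}
For $X=B^s$, the constant depends on a bound for $\int_0^t\|u\|_{B^s}$, and $z$ is continuous in time with values in $B^s$ (see \cite[Proposition 4]{DF}). In the other cases it is enough that $u$ be Lipschitz, since the flow preserves the measure and moves points by at most $\int_0^t\|u\|_{L^\infty}$.

Approximate solutions will be provided by the following result.

\begin{prop}[{\cite[Theorems 1 and 2]{DF}}]\label{p:DF}
Assume $(C)$. Let $(\rho_0,u_0)$ be a $2$-datum and $f\in L^1(B^s)\cap\cC(L^2)$. Then \eqref{eq:E} has a unique local solution with $\rho,u\in\cC(B^s)$, $u\in\cC^1(L^2)$ and $\nabla\Pi\in L^1(B^s)\cap\cC(L^2)$. It can be continued beyond a finite time $T^*$ if $\int_0^{T^*}(\|\nabla u\|_{L^\infty}+\|\nabla\Pi\|_{B^{s-1}})\,dt<\infty$.
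\end{prop}

We turn to the equation
\begin{equation}\label{eq:ell}
-\div(a\nabla\pi)=\div F.
\end{equation}
If $F\in L^2$, the Lax--Milgram theorem gives a unique solution $\nabla\pi\in L^2$, and
\begin{equation}\label{eq:LM}
a_*\|\nabla\pi\|_{L^2}\leq\|F\|_{L^2}.
\end{equation}
The first estimate below is Campanato's classical iteration (see \cite{GM}), run at large scales.

\begin{prop}\label{p:ell}
Let $a\in W^{1,\infty}$ be positive with $a^*\leq Ka_*$, and let $\pi\in H^1_{loc}$ solve \eqref{eq:ell}.
\begin{itemize}
\item[(i)] If $\int_{B(R)}|\nabla\pi|^2=O(R^\lambda)$ as $R\to\infty$, then
$$
\|\nabla\pi\|_{\cM^2}\leq C\|F\|_{\cM^2}\quad\hbox{and}\quad\|\nabla\pi\|_{\cM^4}\leq C\|F\|_{\cM^2\cap\cM^4}.
$$
\item[(ii)] If $F,\nabla\pi\in L^2$, $2\leq q\leq\ell<\infty$ and $\frac1q\geq\frac1\ell+(1-\frac2\ell)\frac1{q_\beta}$, then $\|\nabla\pi\|_{L^\ell}\leq C\|F\|_{L^q\cap L^\ell}$.
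\item[(iii)] If $F,\nabla\pi\in L^2$ and $q_\beta'<p<2$, then $\|\nabla\pi\|_{L^p}\leq C\|F\|_{L^\tau\cap L^2}$ for some $\tau\in\,]1,p[$.
\end{itemize}
The constants depend on $a$ only through $K$, $a_*$ and $\|a\|_{W^{1,\infty}}$.
\end{prop}

\begin{proof}
Choose $\gamma>\beta$ for which \eqref{eq:DG} holds. Fix $x$ and set $J(R):=R^{-\lambda}\int_{B(x,R)}|\nabla\pi|^2$, a bounded function of $R\geq1$. For $L>1$, let $h$ solve $\div(a\nabla h)=0$ in $B(x,LR)$ with $h=\pi$ on the boundary. In that ball, $a_*\|\nabla(\pi-h)\|_{L^2}\leq\|F\|_{L^2}$. Applying \eqref{eq:DG} to $h$, we get
$$
J(R)\leq CL^{2(\beta-\gamma)}J(LR)+CL^\lambda\|F\|_{\cM^2}^2.
$$
We take $L$ so large that $CL^{2(\beta-\gamma)}\leq1/2$, and then the supremum over $R\geq1$. This gives the first inequality of (i).

Let $G(x):=\|\nabla\pi\|_{L^2(B(x,2))}$. As $a$ is Lipschitz, the interior $W^{1,\ell}$ estimate (see \cite[Chapter 7]{GM}) reads
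\begin{equation}\label{eq:int}
\|\nabla\pi\|_{L^\ell(B(x,1))}\leq C\bigl(G(x)+\|F\|_{L^\ell(B(x,2))}\bigr),\qquad2\leq\ell<\infty.
\end{equation}
We have just proved that $\|G\|_{\cM^2\cap L^\infty}\leq C\|F\|_{\cM^2}$, whence $\|G\|_{\cM^4}\leq C\|F\|_{\cM^2}$. Integrating the fourth power of \eqref{eq:int}, with $\ell=4$, over balls completes the proof of (i).

For (ii), consider the linear map which sends $F\in L^2$ to the $L^2(B(2))$-valued function $x\mapsto\nabla\pi(x+\cdot)$. It is bounded from $L^2$ to $L^2$ by \eqref{eq:LM}. By (i), it is bounded from $L^{q_0}$ to $L^\infty$ for any $q_0\in[2,q_\beta]$. We can choose $q_0$ so that $\frac1q=\frac1\ell+(1-\frac2\ell)\frac1{q_0}$. The Riesz--Thorin theorem gives $\|G\|_{L^\ell}\leq C\|F\|_{L^q}$, and \eqref{eq:int} yields (ii).

For (iii), let $q:=p'<q_\beta$. Take $\ell>q$ so large that (ii) applies, and set $\tau:=\ell'$. We may assume that $\|F\|_{L^\tau\cap L^2}=1$. Let $Z:=|\nabla\pi|^{p-2}\nabla\pi$ on $B(R)\cap\{|\nabla\pi|\leq1\}$ and $Z:=0$ elsewhere. Let $\nabla\phi\in L^2$ solve \eqref{eq:ell} with $Z$ in place of $F$. Then $I:=\int Z\cdot\nabla\pi=\|Z\|_{L^q}^q$ satisfies
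$$
I=\int F\cdot\nabla\phi\leq C\|Z\|_{L^q\cap L^\ell}\leq C(I^{1/q}+I^{1/\ell}).
$$
So $I\leq C$ uniformly in $R$. On $\{|\nabla\pi|>1\}$ we have $|\nabla\pi|^p\leq|\nabla\pi|^2$, and \eqref{eq:LM} concludes.
\end{proof}

The term $u\cdot\nabla u$ need not decay as fast as $|u|^2$. The next statement uses its divergence form to get around this.

\begin{prop}\label{p:press}
Let $a=1/\rho$ be as in Proposition \ref{p:ell}. Let $\Pi$ be a Lipschitz function such that $\Pi=O(|x|^\beta)$ at infinity and
$$
-\div(a\nabla\Pi)=\div(\div S+F),\qquad\Theta:=\|(S,F)\|_{\cM^2\cap\cM^4}+\|\div S\|_{\cM^4}<\infty.
$$
Then
\begin{equation}\label{eq:press1}
\|\nabla\Pi\|_{\cM^4}\leq C\Theta,\qquad|\Pi(x)-\Pi(0)|\leq C(\Theta+\|\nabla\Pi\|_{L^\infty})(1+|x|)^\beta.
\end{equation}
If also $S,F\in L^2$ and $2\leq p\leq2+q_\beta$, then, with $\bar p:=\max(2,p/2)$,
\begin{equation}\label{eq:press2}
\|\nabla\Pi\|_{L^p}\leq C\bigl(\|(S,F)\|_{L^{\bar p}\cap L^p}+\|\div S\|_{L^p}\bigr).
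\end{equation}
\end{prop}

\begin{proof}
Set $H:=(1-\Delta)^{-1}\div S$, $Q:=\div H$ and $\pi:=\Pi-\rho Q$. Since $\div\div S=\div H-\Delta Q$ and $a\nabla(\rho Q)=\nabla Q+Qa\nabla\rho$, we have
\begin{equation}\label{eq:split}
a\nabla\Pi=\nabla Q+Qa\nabla\rho+a\nabla\pi,\qquad-\div(a\nabla\pi)=\div(H+Qa\nabla\rho+F).
\end{equation}
Moreover $\nabla Q=\cR\,\div S$ with $\cR:=\nabla(1-\Delta)^{-1}\div$. Hence, in any of the spaces $\cM^q$ and $L^q$ with $1<q<\infty$, the norm of $(H,Q)$ is controlled by that of $S$, and the norm of $\nabla Q$ by that of $\div S$.

We have $\int_{B(R)}\pi^2=O(R^{N+2\beta})$, so Caccioppoli's inequality gives $\int_{B(R)}|\nabla\pi|^2=O(R^\lambda)$. Proposition \ref{p:ell}(i) then yields $\|\nabla\pi\|_{\cM^2\cap\cM^4}\leq C\Theta$ and the first part of \eqref{eq:press1}. The second part follows from \eqref{eq:growth} and the bound $|(\rho Q)_{B(x,1)}|\leq C\Theta$.

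If $S,F\in L^2$, then $\nabla\pi$ is the Lax--Milgram solution, as one sees by applying (i) to the difference. So \eqref{eq:press2} follows from Proposition \ref{p:ell}(ii) with $(q,\ell)=(\bar p,p)$.
\end{proof}

High frequencies are handled as in \cite[Section 3.1.2]{DF}.

\begin{lem}\label{l:besov}
Let $\rho=1/a\in B^s$ with $\rho_*>0$, and let $\nabla\Pi\in B^s\cap\cM^4$. Then
$$
\|\nabla\Pi\|_{B^s}\leq C\bigl(\|\nabla\Pi\|_{\cM^4}+\|\div(a\nabla\Pi)\|_{B^{s-1}}\bigr),
$$
where $C$ depends on $\rho$ only through $\rho_*$ and $\|\rho\|_{B^s}$.
\end{lem}

\begin{proof}
Bernstein's inequality gives $\cM^4\subset B^{-N/4}_{\infty,\infty}$. Separating the lowest dyadic block from the others, we get $\|\nabla\Pi\|_{B^s}\leq C(\|\nabla\Pi\|_{\cM^4}+\|\Delta\Pi\|_{B^{s-1}})$. Now $\Delta\Pi=\nabla\log\rho\cdot\nabla\Pi+\rho\,\div(a\nabla\Pi)$. By Bony's decomposition,
$$
\|\Delta\Pi\|_{B^{s-1}}\leq C\bigl(\|\nabla\Pi\|_{B^{s-1/2}}+\|\div(a\nabla\Pi)\|_{B^{s-1}}\bigr),
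$$
including when $s=r=1$. We absorb the first term on the right by interpolating between $B^{-N/4}_{\infty,\infty}$ and $B^s$.
\end{proof}

\section{Proof of Theorem \ref{th:wp}}\label{s:wp}

By reversibility it is enough to consider positive times. We set $E:=B^s\cap\cM^4$ and $Y:=B^s\cap\cM^2\subset E$.

\subsection{A priori estimates}\label{ss:apriori}

Consider a solution given by Proposition \ref{p:DF}. Its density keeps the same bounds from above and below. As long as $\int_0^t\|u\|_{B^s}\leq1$, it also stays bounded in $B^s$ by \eqref{eq:transport}, and the constants below depend on $\rho_0$ but not on $u_0$ or $f$.

For almost every $t$ we have $\nabla\Pi\in L^2\cap B^s$, hence $\Pi=O(|x|^\beta)$ by \eqref{eq:growth}. We apply Proposition \ref{p:press} with $S=u\otimes u$ and $F=-f$, and then Lemma \ref{l:besov}. Since $\|\div(u\cdot\nabla u)\|_{B^{s-1}}\leq C\|u\|_{B^s}^2$ (see \cite[Section 3.1.2]{DF}), we obtain
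\begin{equation}\label{eq:apPi}
\|\nabla\Pi\|_E+\sup_x\frac{|\Pi(x)-\Pi(0)|}{(1+|x|)^\beta}\leq C\bigl(\|u\|_E^2+\|f\|_Y\bigr).
\end{equation}
Then \eqref{eq:transport} gives
$$
\|u(t)\|_E\leq C_1\Bigl(U_0+\int_0^t\|u\|_E^2\,d\tau\Bigr),\qquad U_0:=\|u_0\|_E+\|f\|_{L^1([0,T_0];Y)}.
$$
Let $T:=\min(T_0,c/U_0)$ with $c$ small. By a bootstrap argument and the continuation criterion of Proposition \ref{p:DF}, the solution exists on $[0,T]$ and satisfies $\|u(t)\|_E\leq2C_1U_0$ there.

If $f\equiv0$ and $2\leq p\leq2+q_\beta$, then \eqref{eq:press2} gives $\|\nabla\Pi\|_{L^p}\leq C\|u\|_{B^s\cap L^p}^2$. So the same argument works with $E$ replaced by its subspace $B^s\cap L^p$.

\subsection{Existence of a solution}\label{ss:exist}

Let $u_0^n:=\cP(\chi_nu_0)\in L^2$. This sequence is bounded in $\cM^4$, and in $L^p$ if $u_0\in L^p$. It is bounded in $B^s$ too: the $\cM^4$ norm controls the lowest dyadic block, and $\cP$ is bounded on $B^s$ at high frequencies. On $B(n/2)$ we have
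$$
|u_0^n-u_0|=|\nabla\Delta^{-1}(u_0\cdot\nabla\chi_n)|\leq Cn^{-N}\int_{B(2n)}|u_0|\leq Cn^{(\lambda-N)/4}\|u_0\|_{\cM^4},
$$
which tends to $0$.

Let $f^n$ be the product of $\chi_n$ with a mollification of $f$ in time. Then $f^n\in\cC(L^2)$. Along a subsequence, $\|f^n(t)\|_Y$ is dominated by a fixed integrable function, and $f^n(t)\to f(t)$ locally uniformly for almost every $t$.

The solutions $(\rho^n,u^n,\nabla\Pi^n)$ with data $(\rho_0,u_0^n,f^n)$ exist on a common interval $[0,T]$ and satisfy the above estimates. By the equations and \eqref{eq:apPi}, $(\rho^n,u^n)$ is equicontinuous in $(t,x)$. So a subsequence converges locally uniformly to some $(\rho,u)$.

Normalize the pressure by $\Pi^n(t,0)=0$. For almost every $t$, the sequence $\Pi^n(t)$ is relatively compact in $\cC^1_{loc}$ by \eqref{eq:apPi}. Its limit points are Lipschitz, are $O(|x|^\beta)$ and solve \eqref{eq:Pi}. By Proposition \ref{p:press} with $S=F=0$, there is only one of them, which we call $\Pi(t)$. By dominated convergence, $(\rho,u,\nabla\Pi)$ solves \eqref{eq:E}. The bounds pass to the limit by the Fatou property, including the $L^p$ bound for $p\geq2$. Continuity in time follows from the transport equations.

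It remains to propagate $L^p$ integrability when $q_\beta'<p<2$. In this case $u_0\in L^2$, and $u$ is the solution of Proposition \ref{p:DF}. Then $S=u\otimes u$ is bounded in $L^1\cap L^\infty$. With the notation of \eqref{eq:split}, $H$ and $Q$ are thus bounded in $L^\tau$ for all $1<\tau<\infty$. By Proposition \ref{p:ell}(iii), $\nabla\pi$ is bounded in $L^p\cap L^2$. Now $w=u$ solves the linear equation
$$
\d_tw+u\cdot\nabla w+\cR(w\cdot\nabla u)=-Qa\nabla\rho-a\nabla\pi,\qquad w(0)=u_0.
$$
The map $w\mapsto\cR(w\cdot\nabla u)$ is bounded on $L^2$ and on $L^p$. By Picard iteration along the flow, this equation is uniquely solvable both in $L^\infty(L^2)$ and in $L^\infty(L^2\cap L^p)$. Hence $u$ is bounded in $L^p$.

\subsection{Uniqueness of the solution}

Take two solutions with the same data, and set $\da:=a_2-a_1$, $\du:=u_2-u_1$ and $\dPi:=\Pi_2-\Pi_1$. Then
\begin{equation}\label{eq:diff}
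\left\{\begin{array}{l}
(\d_t+u_2\cdot\nabla)\da=-\du\cdot\nabla a_1,\\[1ex]
(\d_t+u_2\cdot\nabla)\du=-\du\cdot\nabla u_1-\da\,\nabla\Pi_1-a_2\nabla\dPi,\\[1ex]
-\div(a_2\nabla\dPi)=\div\bigl(\du\cdot\nabla(u_1+u_2)+\da\,\nabla\Pi_1\bigr).
\end{array}\right.
\end{equation}
In the last line we used that $\div(u_2\cdot\nabla\du)=\div(\du\cdot\nabla u_2)$.

The first equation shows that $\da\in L^\infty(\cM^4)$, and Proposition \ref{p:press} shows that $\nabla\Pi_1\in L^1(E)$. We apply that proposition again, with $S=(u_1+u_2)\otimes\du$ and $F=\da\,\nabla\Pi_1$. It gives
$$
\|\nabla\dPi\|_{\cM^4}\leq C\bigl(\|u_1+u_2\|_E+\|\nabla\Pi_1\|_E\bigr)\|(\da,\du)\|_{\cM^4}.
$$
By \eqref{eq:transport} and Gronwall's lemma, the two solutions coincide. Theorem \ref{th:wp} is proved.\qed

\medbreak
Since $\alpha_N(K)>0$ for every $K$, we have also proved the ``if'' parts of Theorem \ref{th:sharp}(a) and (b). In view of \eqref{eq:PS}, the first assertion of Theorem \ref{th:contrast}(a) follows as well.

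\section{Harmonic functions of slow growth and applications}\label{s:harm}

\subsection{Uniqueness for $p\leq N$}

\begin{lem}\label{l:time}
Let $X=L^2$ or $X=\cM^2$, and let $(\rho,u)$ be a Lipschitz solution with $\rho^*\leq K\rho_*$ and $u(t)$ bounded in $X$. Then $u$ is Lipschitz in time with values in $X$, and \eqref{eq:E} holds with $\nabla\Pi\in L^\infty(X)$.
\end{lem}

\begin{proof}
For $t'<t$, \eqref{eq:weak} gives a function $\varpi$ such that
$$
\rho(t)\bigl(u(t)-u(t')\bigr)+\nabla\varpi=Z:=-\bigl(\rho(t)-\rho(t')\bigr)u(t')-\int_{t'}^t\div(\rho u\otimes u)\,d\tau.
$$
We have $\|Z\|_X\leq C(t-t')$, $\nabla\varpi\in X$ and $\div(a(t)\nabla\varpi)=\div(a(t)Z)$. By \eqref{eq:LM} or Proposition \ref{p:ell}(i), $\|\nabla\varpi\|_X\leq C(t-t')$. So $u$ is Lipschitz in time, and the gradient $-\rho(\d_tu+u\cdot\nabla u)$ belongs to $L^\infty(X)$.
\end{proof}

Let $p\leq N$, and let $(\rho_2,u_2)$ be a Lipschitz solution issued from a $p$-datum, with $u_2$ bounded in $L^p$. Then $u_2$ is bounded in $L^N\subset\cM^2$. So is, for small times, the solution $u_1$ of Theorem \ref{th:wp}. By Lemma \ref{l:time}, both pressure gradients are in $L^\infty(\cM^2)$. Proposition \ref{p:ell}(i), applied to the last line of \eqref{eq:diff}, gives
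$$
\|\nabla\dPi\|_{\cM^2}\leq C\bigl(1+\|\nabla\Pi_1\|_{L^\infty}\bigr)\|(\da,\du)\|_{\cM^2}.
$$
Gronwall's lemma shows that the two solutions coincide. This is the ``if'' part of Theorem \ref{th:sharp}(c).

\subsection{Conical coefficients}

Let $m\geq2$. Let $\sigma$ be a smooth function on $\mathbb S^{m-1}$, even in $y_1$, with $1/K\leq\sigma\leq1$. Define $\gamma>0$ by
\begin{equation}\label{eq:rayleigh}
\gamma(\gamma+m-2)=\min\Bigl\{\int\sigma|\nabla g|^2\Big/\!\int\sigma g^2\ :\ g\in H^1_0\bigl(\mathbb S^{m-1}\cap\{y_1>0\}\bigr)\setminus\{0\}\Bigr\}.
\end{equation}
Let $g$ be a positive minimizer, extended to the sphere as an odd function of $y_1$. It is smooth. We view $\sigma$ and $g$ as homogeneous functions of degree $0$ on $\R^m$. Then $|y|^\gamma g$ and $|y|^{2-m-\gamma}g$ solve $\div(\sigma\nabla h)=0$ away from the origin. If $\gamma<1$, we call $\sigma$ an \emph{$m$-cone of contrast $K$ and exponent $\gamma$}.

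\begin{lem}\label{l:cones}
{\rm(i)} There are $m$-cones of arbitrarily small exponent.

{\rm(ii)} There are $m$-cones arbitrarily close to $1$ in $\cC^\infty(\mathbb S^{m-1})$.

{\rm(iii)} For $K>1$ and $\gamma_1>\frac4\pi\arctan K^{-1/2}$, there is a $2$-cone of contrast $K$ and exponent less than $\gamma_1$.
\end{lem}

\begin{proof}
For (i), take $\sigma=1/K$ for $|y_1|\leq1/2$ and $\sigma=1$ for $|y_1|\geq3/4$. Testing with $\min(2y_1,1)$ shows that the minimum in \eqref{eq:rayleigh} is $O(1/K)$.

For (ii), take $\sigma=1-\eta(1-y_1^2)$ with $\eta>0$ small, and test with $y_1$. The quotient equals $\int\sigma/\int\sigma y_1^2-1$. It is less than $m-1$ because $\sigma$ increases with $y_1^2$. So $\gamma<1$.

For (iii) we use the example of \cite{PS}. Let $\gamma_0:=\frac4\pi\arctan K^{-1/2}$, and let $\vartheta$ be the polar angle. Take $(\sigma,g)=(1,\cos\gamma_0\vartheta)$ for $|\vartheta|<\pi/4$, and
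$$
(\sigma,g)=\bigl(1/K,\ \sqrt K\sin\gamma_0(\pi/2-|\vartheta|)\bigr)\qquad\hbox{for }\pi/4<|\vartheta|<\pi/2.
$$
Both $g$ and $\sigma g'$ are continuous, so the quotient is $\gamma_0^2$. It remains to mollify $\sigma$, keeping $g$ as a test function.
\end{proof}

\begin{lem}\label{l:h}
Let $N<\ell<\infty$. There are $\gamma\in\,]0,1[$, a function $a_0$ with $\inf a_0>0$ which is bounded along with all its derivatives, and a smooth solution $h$ of $\div(a_0\nabla h)=0$ in $\R^N$, such that
\begin{itemize}
\item $h=O(|x|^\gamma)$ at infinity, but $h$ is not $O(|x|^\beta)$ for any $\beta<\gamma$,
\item $\nabla(\chi_nh)\to\nabla h$ in $W^{k,\ell}$ for all $k$.
\end{itemize}
\end{lem}

\begin{proof}
Take an $N$-cone with $\gamma<1-N/\ell$. Set $a_0:=1+(1-\chi)(\sigma-1)$ and $h_0:=(1-\chi)|x|^\gamma g$. The function $\div(a_0\nabla h_0)$ is smooth, compactly supported and odd in $x_1$. It is therefore the $x_1$-derivative of a test function. So there is $\Psi$ with $\nabla\Psi\in L^2$ such that $h:=h_0+\Psi$ solves the equation.

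By elliptic regularity $\nabla\Psi\in H^\infty$, and by \eqref{eq:growth} $\Psi=O(|x|^\beta)$ for every $\beta>0$. The conclusions follow, since $\nabla h_0\in W^{k,\ell}$ and $\|h\nabla\chi_n\|_{L^\ell}\leq Cn^{\gamma-1+N/\ell}$.
\end{proof}

\subsection{Non-uniqueness for $p>N$}

We construct a nonzero solution which starts from rest. It plays the role of the solutions $u=U(t)$, $\Pi=-U'(t)\cdot x$ of the homogeneous theory, but it decays at infinity. We may assume that $N<p\leq N+2$.

Take $a_0$ and $h$ from Lemma \ref{l:h} with $\ell=p$. Fix $\beta<\gamma$ as in Theorem \ref{th:wp} for $\rho_0:=1/a_0$. Set $h_n:=\chi_nh$ and $V_n:=\cP(a_0\nabla h_n)$. Then $V_n\to a_0\nabla h$ in every $W^{k,p}$.

Let $(\rho^n,u^n,\nabla\Pi^n)$ be the solution of Proposition \ref{p:DF} with datum $(\rho_0,0)$ and force $V_n-a_0\nabla h_n\in H^\infty$. With $\tilde\Pi^n:=\Pi^n+h_n$ and $b^n:=a^n-a_0$, we have
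$$
\d_tu^n+u^n\cdot\nabla u^n+a^n\nabla\tilde\Pi^n=V_n+b^n\nabla h_n,\qquad(\d_t+u^n\cdot\nabla)b^n=-u^n\cdot\nabla a_0.
$$
As long as $\int_0^t\|u^n\|_{B^s\cap L^p}\leq1$, the function $b^n$ is bounded in $B^s\cap L^p$. Then $b^n\nabla h_n$ is bounded in $B^s\cap L^{\bar p}$, and $L^{\bar p}\subset\cM^2$ because $2\leq\bar p\leq N$. The field $V_n$ is divergence free, so it does not appear in the equation for $\tilde\Pi^n$. Proposition \ref{p:press} and Lemma \ref{l:besov} therefore give
$$
\|\nabla\tilde\Pi^n\|_{B^s\cap L^p}+\sup_x\frac{|\tilde\Pi^n(x)-\tilde\Pi^n(0)|}{(1+|x|)^\beta}\leq C\bigl(1+\|u^n\|_{B^s\cap L^p}^2\bigr).
$$
As in Section \ref{ss:apriori}, $u^n$ exists and is bounded in $B^s\cap L^p$ on a fixed interval $[0,T]$.

We pass to the limit as in Section \ref{ss:exist}. This gives a solution of \eqref{eq:E} with $f\equiv0$ and datum $(\rho_0,0)$, whose velocity is bounded in $B^s\cap L^p$. Its pressure is $\Pi=\tilde\Pi-h$ with $\tilde\Pi=O(|x|^\beta)$. Hence $\nabla\Pi(t)\not\equiv0$ for almost every $t$, and $u$ does not vanish identically on any interval $[0,t]$. Since $(\rho_0,0)$ is also a steady solution, Theorem \ref{th:sharp}(c) is proved.

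\subsection{Loss of integrability for $p<N/(N-1)$}

The argument is dual to the previous one, and is related to the instantaneous spreading studied in \cite{BM} for homogeneous fluids. Take $a_0$ and $h$ from Lemma \ref{l:h} with $\ell=p'$. Let $\rho_0:=1/a_0$, and let $u_0\in\cC_c^\infty$ be divergence free.

Suppose that there is a Lipschitz solution with $u(t)$ bounded in $L^p$, hence in $L^2$. By density, \eqref{eq:weak} holds for the divergence free field $W:=a_0\nabla h\in W^{1,p'}$. Moreover $\int\rho_0u\cdot W=\lim\int u\cdot\nabla(\chi_nh)=0$ at all times. Thus
$$
\int\frac{\rho(t)-\rho_0}t\,u(t)\cdot W=\frac1t\int_0^t\!\!\int\rho\,u\otimes u:\nabla W.
$$
As $t\to0$, we have $u(t)\to u_0$ in $L^2$ by Lemma \ref{l:time}. Consequently $(\rho(t)-\rho_0)/t\to-u_0\cdot\nabla\rho_0$ weakly in $L^2$. Since $\rho_0W=\nabla h$, we find
\begin{equation}\label{eq:moment}
\int u_0\otimes u_0:\nabla^2h=0.
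\end{equation}

Now $h$ is not affine. So there are a unit vector $e$ and $\zeta\in\cC_c^\infty$ with $\int\zeta^2\d_e^2h\neq0$. Take a unit vector $\xi\perp e$ and
$$
u_0:=(\d_\xi z)\,e-(\d_ez)\,\xi,\qquad z:=n^{-1}\zeta\sin(n\,\xi\cdot x).
$$
The integral in \eqref{eq:moment} tends to $\frac12\int\zeta^2\d_e^2h$ as $n\to\infty$. Hence, for large $n$, this datum has no solution bounded in $L^p$.

\section{Proof of the non-existence results}\label{s:non}

We take $m\in\{2,N\}$ and write $x=(x',x'')\in\R^m\times\R^{N-m}$. If $m=N$, every factor involving $x''$ is to be omitted. We fix an $m$-cone $\sigma$ of contrast $K$ and exponent $\gamma$, with $\gamma<2/N$ if $m<N$. We also fix $q\in[2,\infty]$, $p<\infty$ and $\nu$ such that
\begin{equation}\label{eq:nu}
\frac{2N}p<2\nu<1-\gamma+\frac{N-m}q\cdotp
\end{equation}
We shall construct a smooth $p$-datum which has no Lipschitz solution with $u(t)$ bounded in $L^q$.

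\subsection{A test field}

Let $A(y):=1+\chi(y/4)(\sigma(y')-1)$. This function is even in $y_1$. It equals $\sigma(y')$ in $B(4)$ and $1$ outside $B(8)$.

\begin{lem}\label{l:Phi}
There is a solution $\Phi$ of $\div(A\nabla\Phi)=0$ in $\{y'\neq0\}$, odd in $y_1$, such that for all $k\geq0$
$$
|\nabla^k\Phi|\leq C_k|y'|^{2-m-\gamma-k}\ \hbox{ if }|y|\leq9,\qquad|\nabla^k\Phi|\leq C_k|y|^{1-N-k}\ \hbox{ if }|y|\geq9.
$$
Moreover, $\d_1\Phi$ does not vanish identically in $\{y_1>10\}$.
\end{lem}

\begin{proof}
Let $\Phi_0:=\chi(y')\chi(y'')|y'|^{2-m-\gamma}g(y')$, and let $d:=\div(A\nabla\Phi_0)$ be computed in $\{y'\neq0\}$. The function $d$ is compactly supported and odd in $y_1$. It is bounded if $m=N$, and it is $O(|y'|^{-\gamma})$ if $m=2<N$. In both cases $d\in L^N$, and $d$ is the $y_1$-derivative of an $L^2$ function.

Let $\Psi$ be the odd solution of $-\div(A\nabla\Psi)=d$ with $\nabla\Psi\in L^2$. It is locally bounded (see \cite[Theorem 8.17]{GT}). Then $\Phi:=\Phi_0+\Psi$ solves the equation and is locally $O(|y'|^{2-m-\gamma})$. Since $|\nabla^kA|\leq C_k|y'|^{-k}$, interior estimates on balls of radius $|y'|/2$ give the first bound. For $|y|>8$, the function $\Phi=\Psi$ is harmonic and odd, with gradient in $L^2$. Its expansion in spherical harmonics gives the second bound.

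If $\d_1\Phi$ vanished in $\{y_1>10\}$, so would $\Phi$, because it tends to $0$ at infinity. By unique continuation \cite{Ar}, $\Phi$ would vanish in the connected set $\{y'\neq0\}$. This is impossible, since $\Phi$ is unbounded.
\end{proof}

We fix $\zeta\in\cC_c^\infty(\{y_1>10\})$ with $0\leq\zeta\leq1$ and $c_0:=\frac14|\int\zeta^3\d_1\Phi|>0$. For $R\geq2$, we define $\omega(x):=\chi(x')$ and
$$
\phi:=R^{2-m-\gamma}\Phi(\cdot/R),\qquad V:=A(\cdot/R)\nabla\phi,\qquad1/\bar\rho:=1+(1-\omega)\bigl(A(\cdot/R)-1\bigr).
$$
Then $1\leq\bar\rho\leq K$, $\bar\rho=1$ outside $B(8R)$, and $|\nabla^k\bar\rho|\leq C_k(1+|x'|)^{-k}$. Here and below, the constants do not depend on $R$. We introduce the weight
$$
w(x):=(1+|x'|)^{-m-\gamma}(1+|x''|/R)^{-(N-m+1-\gamma)}.
$$
It satisfies $\|w\|_{L^{q'}}\leq CR^{(N-m)/q'}$ and $(1+|x'|)w\in L^2$. Lemma \ref{l:Phi} gives $|\nabla^k\phi|\leq C|x'|^{2-k}w$ for $|x'|\geq1$ and $k\leq2$.

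Our test field is
$$
W:=(1-\omega)V+e_1\int_{-\infty}^{x_1}(\nabla\omega\cdot V)(\tau,x_2,\dots,x_N)\,d\tau.
$$
It is divergence free. The integrand is odd in $\tau$, so the last term is supported in $\{|x'|\leq2\}$. Therefore $\bar\rho W=\nabla\phi$ for $|x'|\geq2$, and
\begin{equation}\label{eq:W}
|W|\leq C(1+|x'|)w,\qquad|\nabla W|+\bigl|\bar\rho W-\nabla\bigl((1-\omega)\phi\bigr)\bigr|\leq Cw.
\end{equation}
In particular, $W$ and $\nabla((1-\omega)\phi)$ belong to $L^2$.

\subsection{Norm inflation}

For $0<\mu\leq1$ and $\eps:=R^{-\nu}$, we set
$$
\rho_R:=\bar\rho+\theta_0,\qquad\theta_0:=\mu\,\zeta(x/R)(1+\sin2x_1),\qquad u_R:=\eps\nabla^\perp\bigl(\zeta(x/R)\sin x_1\sin x_2\bigr),
$$
where $\nabla^\perp:=(-\d_2,\d_1,0,\dots,0)$.

\begin{prop}\label{p:inflation}
Let $\mu$ be small enough, depending only on the cone and on $\zeta$. Let $M\geq1$ and $T>0$. If $R$ is large enough, there is no Lipschitz solution on $[0,T]$ with datum $(\rho_R,u_R)$ such that $u(t)$ is bounded in $L^2$ and
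\begin{equation}\label{eq:M}
\sup_t\bigl(\|u(t)\|_{W^{1,\infty}}+\|u(t)\|_{L^q}\bigr)\leq M.
\end{equation}
\end{prop}

\begin{proof}
Suppose that such a solution exists. By Lemma \ref{l:time}, $\d_tu$ and $\nabla\Pi$ are in $L^\infty(L^2)$. We only consider times $t\leq\min(T,1/M)$, so that particles move by at most $1$. The constants $C$ do not depend on $R$, $\mu$, $M$ or $T$.

Write $\rho=\tilde\rho+\theta$, where $\tilde\rho$ and $\theta$ are transported by $u$ from $\bar\rho$ and $\theta_0$. Since $\tilde\rho a=1-\theta a$ and $\int\nabla\Pi\cdot W=0$, we have
\begin{equation}\label{eq:key}
\frac d{dt}\int\tilde\rho u\cdot W-\int\tilde\rho\,u\otimes u:\nabla W=\int\theta a\nabla\Pi\cdot W.
\end{equation}

\emph{The left-hand side.} We have $|\tilde\rho-\bar\rho|\leq C(1+|x'|)^{-1}$ and $\int u\cdot\nabla((1-\omega)\phi)=0$. So \eqref{eq:W} gives
\begin{equation}\label{eq:left}
\Bigl|\int\tilde\rho u\cdot W\Bigr|+\Bigl|\int\tilde\rho\,u\otimes u:\nabla W\Bigr|\leq CM\int|u|\,w\leq CM^2R^{(N-m)/q'}.
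\end{equation}

\emph{The pressure.} Let $\kappa:=\eps^2R^{N/2}$ and $P:=\frac14\eps^2\zeta^2(x/R)(\cos2x_1+\cos2x_2)$. The cellular flow $\nabla^\perp(\sin x_1\sin x_2)$ is a steady solution of the homogeneous equations, with pressure $\frac14(\cos2x_1+\cos2x_2)$. Hence
$$
\|\nabla P\|_{L^2}\leq C\kappa,\qquad\|u_R\cdot\nabla u_R+\nabla P\|_{L^2}\leq C\kappa/R.
$$
The difference $v:=u-u_R$ satisfies
$$
\rho(\d_tv+u\cdot\nabla v)+\nabla\Pi=-\rho\,(v\cdot\nabla u_R+u_R\cdot\nabla u_R),
$$
so an energy estimate gives $\|v(t)\|_{L^2}\leq C\kappa t$. Next,
$$
-\div\bigl(a\nabla(\Pi-P)\bigr)=\div\bigl(u_R\cdot\nabla u_R+\nabla P+(a-1)\nabla P+v\cdot\nabla(u+u_R)\bigr).
$$
The supports of $P$ and $\theta$ lie in $\{x_1>9R\}$, where $\tilde\rho=1$ and $|a-1|\leq2\mu$. By \eqref{eq:LM},
\begin{equation}\label{eq:PiP}
\|a\nabla\Pi-\nabla P\|_{L^2}\leq C\kappa\,(R^{-1}+\mu+Mt).
\end{equation}

\emph{The right-hand side.} In $\{x_1>9R\}$ we have $W=R^{1-m-\gamma}(\nabla\Phi)(\cdot/R)$. The functions $\theta$ and $\theta_0$ are supported in sets of measure at most $CR^N$, with $|\theta|\leq2\mu$ and $|\theta-\theta_0|\leq C\mu Mt$. Set $\Gamma:=\mu\eps^2R^{N+1-m-\gamma}$. Then \eqref{eq:PiP} and the Cauchy--Schwarz inequality give
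$$
\Bigl|\int\theta a\nabla\Pi\cdot W-\int\theta_0\nabla P\cdot W\Bigr|\leq C_2\Gamma\,(R^{-1}+\mu+Mt).
$$
The periodic field $-\frac12(1+\sin2x_1)(\sin2x_1,\sin2x_2)$ has mean value $(-\frac14,0)$. By the Riemann--Lebesgue lemma,
$$
\int\theta_0\nabla P\cdot W=\Gamma\Bigl(-\frac14\int\zeta^3\d_1\Phi+o(1)\Bigr)\qquad\hbox{as }R\to\infty.
$$

We take $\mu\leq c_0/(4C_2)$, and $0<t_0\leq\min(T,1/M)$ with $C_2Mt_0\leq c_0/4$. For large $R$, the right-hand side of \eqref{eq:key} has a constant sign on $[0,t_0]$, and its modulus is at least $c_0\Gamma/4$. Integrating in time and using \eqref{eq:left}, we obtain
$$
c_0\,t_0\,\mu\,R^{1-\gamma-2\nu+(N-m)/q}\leq CM^2.
$$
By \eqref{eq:nu}, this fails for large $R$.
\end{proof}

We need a localized version of this result.

\begin{lem}\label{l:local}
Let $\mu,M,T,R$ be as in Proposition \ref{p:inflation}, and let $\Lambda>0$. If $D$ is large enough, no Lipschitz solution on $[0,T]$ whose datum equals $(\rho_R,u_R)$ in $B(D)$ satisfies both \eqref{eq:M} and $\sup_t\|u(t)\|_{L^2(B(D))}\leq\Lambda$.
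\end{lem}

\begin{proof}
Otherwise, let $(\rho^n,u^n)$ be such solutions, with radii tending to infinity. Along a subsequence, $\rho^n$ converges locally uniformly to some $\rho$, and $\rho^nu^n\otimes u^n$ converges weakly-$*$ on compact sets. By \eqref{eq:weak}, $\int\rho^nu^n(t)\cdot Z$ then converges for every $t$ and every divergence free test field $Z$.

Fix $t$, and let $v_1,v_2$ be two limit points of $u^n(t)$ for locally uniform convergence. They are divergence free and belong to $L^2$, and $\int\rho(t)(v_1-v_2)\cdot Z=0$ for all $Z$ as above. By density we may take $Z=v_1-v_2$, so $v_1=v_2$. Thus $u^n(t)$ converges for every $t$. The limit is a Lipschitz solution which contradicts Proposition \ref{p:inflation}.
\end{proof}

\subsection{Construction of the datum}

We use two kinds of blocks $(\varrho_k,\mathsf u_k)$, $k\geq1$. Each has a scale $R_k\geq2^k$, and $(\varrho_k-1,\mathsf u_k)$ is supported in $B(L_k-1)$, where $L_k:=C_0R_k$ for a fixed $C_0$.
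\begin{itemize}
\item For even $k$, the block is $(\rho_{R_k},u_{R_k})$, with $R_k$ so large that Proposition \ref{p:inflation} applies with $M=k$ and $T=1/k$. We take $D_k\geq8kL_k$ as in Lemma \ref{l:local}, with $\Lambda=kL_k^{N/2}$.
\item For odd $k$, the block is $(\bar\rho,0)$, built at scale $R_k=2^k$ from a fixed $N$-cone (which is $\sigma$ itself if $m=N$). In it we exchange the first coordinate with the $j(k)$-th one, where $j(k)$ takes each value $1,\dots,N$ infinitely often. We set $D_k:=8kL_k$.
\end{itemize}
The odd blocks will prevent the fluid from being accelerated from infinity.

Choose points $x_k\in\R^N$ with $|x_k|\geq2^{k+4}L_k$ and $|x_j-x_k|\geq2^{j+k}D_jD_k$ for $j\neq k$. Set
$$
\rho_0:=1+\sum_k(\varrho_k-1)(\cdot-x_k),\qquad u_0:=\sum_k\mathsf u_k(\cdot-x_k).
$$
Since $\|u_R\|_{W^{l,p}}\leq C_lR^{N/p-\nu}$ for all $l$ and $\nu>N/p$, this is a smooth $p$-datum.

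Assume that it has a Lipschitz solution on some interval $[0,T]$ which satisfies \eqref{eq:M} for some $M$. Reducing $T$, we may suppose that $MT\leq1$.

\subsubsection*{First step: the velocity between the blocks}

Let $O$ be the complement of the union of the closed balls $\overline B(x_k,L_k)$. Consider the particles which start outside the supports of the blocks. They fill an open set of space-time which contains $[0,T]\times O$. In that set $\rho=1$, and the vorticity matrix is a bounded weak solution of
$$
\d_t\Omega+u\cdot\nabla\Omega+\Omega\,\nabla u+{}^t\nabla u\,\Omega=0
$$
with zero initial value. As $u$ is Lipschitz, $\Omega$ vanishes there. Thus $u\cdot\nabla u=\nabla|u|^2/2$ in $O$. By \eqref{eq:weak}, the field $\rho u(t)-\rho_0u_0+\int_0^t\div(\rho u\otimes u)$ is a gradient on $\R^N$. It follows that $u(t)=\nabla\varphi$ in $O$ for some function $\varphi$.

Fix $t$ and let $\eta_k:=\chi((\cdot-x_k)/2L_k)$. Let $c_k$ be the mean value of $\varphi$ on the annulus $2L_k\leq|x-x_k|\leq4L_k$, and set
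$$
z_k:=\eta_ku+(\varphi-c_k)\nabla\eta_k,\qquad v_k:=\cP z_k.
$$
The field $z_k$ is supported in $B(x_k,4L_k)$ and bounded by $CM$. Its curl is that of $u$ in $B(x_k,2L_k)$, and is zero elsewhere. In particular,
$$
\|v_k\|_{L^2}\leq CML_k^{N/2},\qquad|v_k(x)|\leq CM\Bigl(\frac{L_k}{|x-x_k|}\Bigr)^N\ \hbox{ if }|x-x_k|\geq8L_k.
$$
Treating separately the cases $|x_k|\leq2L$ and $|x_k|>2L$, we deduce that $\sum_k\|v_k\|_{L^2(B(L))}\leq CML^{N/2}$ for all $L\geq1$.

The field $u-\sum_kv_k$ is divergence free and curl free, with bounded quadratic means on the balls $B(L)$. By Liouville's theorem it is a constant vector $U=U(t)$. The separation of the points $x_k$ then gives
\begin{equation}\label{eq:far}
|u-U-v_k|\leq CMD_k^{-N}\qquad\hbox{in }B(x_k,D_k).
\end{equation}

\subsubsection*{Second step: $U=0$}

By symmetry it is enough to show that the first component $U^1$ vanishes. In this step, $A$, $g$ and $\gamma$ refer to the $N$-cone of the odd blocks. Let $k\to\infty$ along odd indices with $j(k)=1$.

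Up to extraction, $u(t,x_k+R_ky)$ converges weakly-$*$ to a bounded divergence free field $\bar u(y)$. By \eqref{eq:far}, $\bar u=U+O(|y|^{-N})$ at infinity. Since particles move by at most $1$, we also have $\rho(t,x_k+R_ky)\to1/A(y)$ for $y\neq0$.

Let $Z$ be a divergence free test field. We use $Z((x-x_k)/R_k)$ in \eqref{eq:weak} and divide by $R_k^N$. For large $k$ the initial term vanishes, and the right-hand side is $O(1/R_k)$. Hence $\int A^{-1}\bar u\cdot Z=0$. This means that $\bar u=A\nabla h$, where $h$ is a \emph{Lipschitz} solution of $\div(A\nabla h)=0$.

Let $h^o$ be the odd part of $h$ with respect to $y_1$. It is again a Lipschitz solution. The function $h^o-U^1y_1$ vanishes for $y_1=0$ and its gradient is $O(|y|^{-N})$, so it tends to $0$ at infinity. Suppose that $U^1\neq0$, say $U^1>0$. By the maximum principle, $h^o>0$ in $\{y_1>0\}$. By Hopf's lemma, $h^o\geq cg$ on the unit hemisphere for some $c>0$. Comparing in the half ball $B(1)\cap\{y_1>0\}$, we get $h^o\geq c|y|^\gamma g$ there. As $\gamma<1$ and $h^o(0)=0$, this contradicts the Lipschitz continuity of $h^o$.

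\subsubsection*{Third step: conclusion}

As $U=0$, \eqref{eq:far} gives $\|u(t)\|_{L^2(B(x_k,D_k))}\leq CML_k^{N/2}$ for all $t\in[0,T]$. For even $k\geq\max(M,CM,1/T)$, this contradicts the choice of $D_k$. So the datum has no Lipschitz solution with $u(t)$ bounded in $L^q$.

\subsection{End of the proof of Theorems \ref{th:sharp} and \ref{th:contrast}}

Take first $m=N$ and $q=\infty$, so that every Lipschitz solution is excluded. One can satisfy \eqref{eq:nu} as soon as $p>2N/(1-\gamma)$.
\begin{itemize}
\item With Lemma \ref{l:cones}(i), this completes Theorem \ref{th:sharp}(a).
\item With Lemma \ref{l:cones}(iii) and $2\mu\leq K-1$, it completes Theorem \ref{th:contrast}(a).
\item With Lemma \ref{l:cones}(ii) and $\mu$ small, it gives Theorem \ref{th:contrast}(b). Indeed, uniformly in $R$, the $W^{k,\infty}$ norm of $\bar\rho-1$ tends to $0$ as $\sigma\to1$, and that of $\theta_0$ is $O(\mu)$.
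\end{itemize}

Take next $m=2$ and $q=p$. One can satisfy \eqref{eq:nu} as soon as $p>(N+2)/(1-\gamma)$. By Lemma \ref{l:cones}(i), this covers all finite $p>N+2$ in Theorem \ref{th:sharp}(b). The range $p<N/(N-1)$ was treated in Section \ref{s:harm}. Finally, the case $p=\infty$ of (a) and (b) follows from any of the counterexamples with $2N<p<\infty$.\qed

\end{document}
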